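\documentclass[oneside,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\go}{\mathfrak o}
\newcommand{\qq}{\mathfrak q}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfe}{\mathbf e}
\newcommand{\calU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\br}{\mathsf b}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\supp}{supp}

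\begin{document}

\title{Metrizable quasi-redirecting boundaries of non-positively curved groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{quasi-redirecting, relatively hyperbolic groups, convergence groups, Floyd boundary, square complexes}

\begin{abstract}
Qing and Rafi proved that a group which is hyperbolic relative to mono-directional subgroups has a compact metrizable quasi-redirecting (QR) boundary. They asked whether metrizability characterizes these groups. We show that it does not, even among one-ended groups acting geometrically on $\CAT(0)$ square complexes. The QR boundary of our example is its Floyd boundary.

We also determine what survives of the proposed characterization. If the QR boundary of a finitely generated group is compact, metrizable and has at least three points, then the group acts on it as a non-elementary convergence group, and so is acylindrically hyperbolic. The group is hyperbolic relative to mono-directional subgroups exactly when this action is geometrically finite.
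\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Gromov boundary of a hyperbolic group \cite{Gro87} is a compact metrizable space that depends only on the quasi-isometry type of the group. Qing and Rafi \cite{QR24} proposed an extension to other groups, the \emph{quasi-redirecting (QR) boundary} $\partial G$. Two quasi-geodesic rays define the same point of $\partial G$ if uniform quasi-geodesics can follow either one for an arbitrarily long time and then merge into the other. A group with only one such class is \emph{mono-directional}.

The boundary is a topological space once three \emph{QR-Assumptions} hold. Nguyen and Qing \cite{NQ25} verified them for non-geometric 3-manifold groups, for a class of Croke--Kleiner admissible groups, and for groups hyperbolic relative to subgroups that satisfy them. Nguyen \cite{Ngu25} added groups of linear divergence and all finitely generated 3-manifold groups. Dynamical properties of $\partial G$ are studied in \cite{GQV24}.

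These examples display two kinds of behavior. If $G$ is hyperbolic relative to mono-directional subgroups, then $\partial G$ is its Bowditch boundary, so it is compact and metrizable \cite[Theorems E and F]{QR24}. For the Croke--Kleiner group and for graph manifold groups, $\partial G$ is not Hausdorff \cite{QR24,NQ25}. Qing and Rafi asked whether the first behavior is the only source of metrizability.

\medskip
\noindent\textbf{Question} \cite[Question H]{QR24}\textbf{.} Suppose that a finitely generated group $G$ acts cocompactly on a space $X$ which satisfies the QR-Assumptions, and that $\partial X$ is metrizable. Must $G$ be hyperbolic relative to mono-directional subgroups?
\medskip

A positive answer would characterize this class of relatively hyperbolic groups by the topology of one quasi-isometry invariant. In this paper we answer the question in the negative, and we identify the missing hypothesis when the boundary is compact.

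\subsection{A non-positively curved counterexample}

\begin{introthm}\label{thm:A}
There is a finite non-positively curved square complex whose fundamental group $G$ is one-ended and has the following properties.
\begin{enumerate}
\item $G$ satisfies the QR-Assumptions. Its QR boundary is an infinite compact metrizable space, homeomorphic to the Floyd boundary of $G$ for the weight $(1+n)^{-2}$.
\item $G$ is not hyperbolic, and no infinite finitely generated undistorted subgroup of $G$ is mono-directional.
\end{enumerate}
In particular, $G$ is not hyperbolic relative to any collection of mono-directional subgroups.
\end{introthm}

Thus the answer remains negative if we add that $\partial G$ is compact and that $G$ is finitely presented, torsion-free, one-ended and cocompactly cubulated.

The example comes from a square complex $K$ with a local isometry from a subdivision of $K$ to $K$. Iterating this map gives an infinite sequence of finer and finer relatively hyperbolic structures. The group $G$ is therefore relatively hyperbolic, but never with mono-directional peripheral subgroups. Two rays that none of these structures separates can be joined by a short detour at arbitrarily large scales, and this lets us redirect one to the other.

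Behrstock, Dru\c{t}u and Mosher \cite[Section 6]{BDM09} found endless refinement of peripheral structures in Dunwoody's inaccessible group, which is not finitely presented. To obtain it from a finite complex we make the complex simulate itself. This idea comes from the aperiodic tile sets of Robinson \cite{Rob71} and Durand--Romashchenko--Shen \cite{DRS12}. Kari and Papasoglu \cite{KP99} first related such tile sets to non-positively curved square complexes. Our way of shrinking the simulating complex is modeled on Davis's reflection trick \cite{Dav83} and Gromov's no-square condition \cite{Gro87}. The group $G$ contains no $\Z^2$ (Remark~\ref{rem:Z2}). Martelli \cite{Mar25} constructed non-hyperbolic $\CAT(0)$ groups with this property by a different method, which we do not use.

\subsection{Convergence actions}
Although compactness and metrizability do not give the conclusion in the Question, they impose a strong restriction on every finitely generated group.

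\begin{introthm}\label{thm:B}
Let $G$ be a finitely generated group that satisfies the QR-Assumptions. Suppose that $\partial G$ is compact, metrizable and has at least three points.
\begin{enumerate}
\item $G$ acts on $\partial G$ as a non-elementary convergence group with limit set $\partial G$. In particular, $G$ is acylindrically hyperbolic.
\item $G$ is hyperbolic relative to mono-directional subgroups if and only if this action is geometrically finite.
\end{enumerate}
\end{introthm}

Theorem~\ref{thm:A} shows that geometric finiteness is not automatic.

\subsection{Open questions and future directions}
\begin{enumerate}
\item Is there a finitely presented group with an infinite compact metrizable QR boundary and no proper relatively hyperbolic structure at all? Martelli's groups are natural candidates.
\item Is every compact metrizable QR boundary a Floyd boundary?
\end{enumerate}

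\subsection*{Overview}
Section~\ref{sec:prelim} contains definitions and surgery lemmas. Theorem~\ref{thm:B} is proved in Section~\ref{sec:conv}. Section~\ref{sec:floyd} gives a criterion for the QR boundary to exist and equal the Floyd boundary. We construct the self-similar complex in Section~\ref{sec:complex}, and we verify the criterion and prove Theorem~\ref{thm:A} in Section~\ref{sec:boundary}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-redirecting boundary}
We follow \cite{QR24,NQ25}. Let $X$ be a proper geodesic space with base point $\go$. Write $\norm x=d(\go,x)$, and let $B_r^\circ$ be the open ball of radius $r$ about $\go$. For $\qq=(q,Q)$, a \emph{$\qq$--quasi-geodesic} is a path $\alpha$ with
\[
|s-t|/q-Q\le d(\alpha(s),\alpha(t))\le q|s-t|.
\]
A \emph{$\qq$--ray} or \emph{$\qq$--segment} is one that is defined on $[0,\infty)$ or $[0,T]$ and starts at $\go$. A single number $\lambda\ge1$ stands for the pair $(\lambda,\lambda)$.

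A ray $\gamma$ \emph{redirects $\alpha$ to $\beta$ at radius $r$} if it agrees with $\alpha$ until it first leaves $B_r^\circ$ and eventually coincides with $\beta$, up to a shift of the parameter. We write $\alpha\preceq\beta$ if, for some fixed $\qq$, this can be done by a $\qq$--ray at every radius. The relation $\preceq$ is a preorder, and $P(X)$ denotes the associated poset. The space is \emph{mono-directional} if $P(X)$ is a point.

\smallskip
\noindent\textbf{QR-Assumption 0.} There is $\qq_0$ such that every point of $X$ lies on a $\qq_0$--ray.

\noindent\textbf{QR-Assumption 1.} Every class $\bfa\in P(X)$ contains a $\qq_0$--ray $\underline a$.

\noindent\textbf{QR-Assumption 2.} For every $\bfa$ there is a function $f_\bfa$ such that every $\qq$--ray in a class $\bfb\preceq\bfa$ can be redirected to $\underline a$, at every radius, by an $f_\bfa(\qq)$--ray.
\smallskip

Assumption 0 holds for every proper geodesic space quasi-isometric to an infinite finitely generated group \cite[Lemma 2.5]{QR24}. Put $F_\bfa(\qq)=\max\{f_\bfa(\qq)+(1,0),(4q,3Q)\}$. Let $\calU(\bfa,r)$ be the set of $\bfb\in P(X)$ such that, for every $\qq$, every $\qq$--ray in $\bfb$ can be redirected to $\underline a$ at radius $r$ by an $F_\bfa(\qq)$--ray. These sets form a neighborhood basis at $\bfa$ for a topology on $P(X)$, and the resulting space is $\partial X$. Quasi-isometries induce homeomorphisms of QR boundaries \cite[Theorem B]{QR24}. In particular, the topology does not depend on the choices of $\underline a$ and $f_\bfa$, and a group acts on its QR boundary by homeomorphisms.

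\subsection{Surgery on quasi-geodesics}
We use the nearest-point surgery of \cite[Lemma 2.6]{QR24}. If $y$ is a closest point to $x$ on a $(q,Q)$--quasi-geodesic $\beta$, then $[x,y]$ followed by either half of $\beta$ is a $(3q,Q)$--quasi-geodesic. We need three more surgeries, the first of which is a form of the fellow-traveling surgery in \cite{QR24}.

\begin{lem}\label{lem:surgery}
Let $\gamma\colon[0,s_0]\to X$ be a $\lambda$--segment.
\begin{enumerate}
\item If $\alpha$ is a $\mu$--ray with $\mu\ge\lambda$, and $d(\gamma(t),\alpha(t))\le1$ for $t\le s_0$, then some $(\mu+3)$--ray extends $\gamma$ and eventually coincides with $\alpha$.
\item If $\gamma$ ends on a $\lambda$--ray $\alpha$ at a point of norm $R$, then some $4\lambda^3$--ray agrees with $\gamma$ up to time $R/(4\lambda^3)-2$ and eventually coincides with $\alpha$.
\item For every $C$ there are $\lambda'$ and $c>0$, depending only on $\lambda$ and $C$, with the following property. If a path of length at most $CL$ outside $B_L^\circ$ joins $\gamma$ to a $\lambda$--ray $\alpha$, then some $\lambda'$--ray agrees with $\gamma$ up to time $cL-2$ and eventually coincides with $\alpha$.
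\end{enumerate}
\end{lem}

\begin{proof}
(1) Follow $\gamma$, cross to $\alpha(s_0)$ in unit time, and follow $\alpha$. The point at time $t$ is within $1$ of $\alpha(t')$ for some $t'\in[t-1,t]$, which gives the bound.

(2) Let $\gamma(s_0)=\alpha(t_0)$ and $\epsilon=1/(4\lambda^3)$. Choose $(s,t)\in[0,s_0]\times[t_0,\infty)$ minimizing the proper function
\[
\Phi(s,t)=d(\gamma(s),\alpha(t))+\epsilon(s-t).
\]
For $s'\le s$ and $t'\ge t$, minimality gives
\[
d(\gamma(s'),\alpha(t'))\ge d(\gamma(s),\alpha(t))+\epsilon(s-s')+\epsilon(t'-t).
\]
It follows that $\gamma[0,s]\cup[\gamma(s),\alpha(t)]\cup\alpha[t,\infty)$ is a $4\lambda^3$--ray. For a pair of points with one on the middle geodesic, use the inequality with $s'=s$ or $t'=t$ and the triangle inequality. Since $t\ge t_0\ge R/\lambda$, we also have
\[
\frac{R}{2\lambda^2}-\lambda-\lambda s\le\Phi(s,t)\le\Phi(s_0,t_0)\le\epsilon\lambda(R+\lambda).
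\]
Hence $s\ge R/(4\lambda^3)-2$.

(3) Let $k=\lceil4C\rceil$. Choose points $x_0\in\gamma,x_1,\dots,x_k\in\alpha$ on the path, with consecutive distances at most $L/4$. Let $\gamma_0$ be the part of $\gamma$ up to $x_0$. To obtain $\gamma_{i+1}$, follow $\gamma_i$ to a point closest to $x_{i+1}$ and then take a geodesic to $x_{i+1}$. Every turning point has norm at least $3L/4$. Thus $\gamma_k$ is a $3^k\lambda$--segment that agrees with $\gamma$ up to time $L/(2\lambda)$. Apply (2) to $\gamma_k$.
\end{proof}

\section{Metrizable QR boundaries and convergence actions}\label{sec:conv}

In this section $G$ is as in Theorem~\ref{thm:B} and $X$ is a Cayley graph of $G$. Convergence of rays and segments means locally uniform convergence.

If $\bfb\preceq\bfa$, then Assumption 2 puts $\bfb$ in every neighborhood of $\bfa$. As $\partial G$ is Hausdorff, $\bfb=\bfa$. So the relation $\preceq$ is symmetric.

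\begin{lem}\label{lem:limitray}
If $\lambda$--rays $\beta_n$ converge to $\beta$ and $[\beta_n]\to\bfb$, then $[\beta]=\bfb$.
\end{lem}

\begin{proof}
Fix $T$. For large $n$, the ray $\beta_n$ is within $1$ of $\beta$ on $[0,T]$, and $[\beta_n]\in\calU(\bfb,\lambda T+1)$. So some $F_\bfb(\lambda)$--ray agrees with $\beta_n$ on $[0,T]$ and eventually coincides with $\underline b$. By Lemma~\ref{lem:surgery}(1), $\beta\preceq\underline b$. Now use symmetry.
\end{proof}

For each $g\in G$ choose a $\qq_0$--ray through $g$, and let $\bfa(g)$ be its class.

\begin{lem}\label{lem:limitseg}
Suppose that $\norm{g_n}\to\infty$ and $\bfa(g_n)\to\bfa$. If $\lambda$--segments $\gamma_n$ end at bounded distance from $g_n$ and converge to a ray $\gamma$, then $[\gamma]=\bfa$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:surgery}(3) with $L=\norm{g_n}/2$. This gives rays in the classes $\bfa(g_n)$ that have uniform constants and converge to $\gamma$. Lemma~\ref{lem:limitray} applies to them.
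\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Let $g_n$ be distinct elements of $G$. Pass to a subsequence with $\bfa(g_n)\to\bfa$ and $\bfa(g_n^{-1})\to\bfa'$. We claim that $g_n\to\bfa$ locally uniformly on $\partial G-\{\bfa'\}$. By compactness, it suffices to show that $\bfc=\bfa$ whenever, along a subsequence, $\bfb_n\to\bfb\ne\bfa'$ and $g_n\bfb_n\to\bfc$. Choose $\qq_0$--rays $\beta_n\in\bfb_n$, which we may assume converge to a ray $\beta$. By Lemma~\ref{lem:limitray}, $[\beta]=\bfb$.

If $d(g_n^{-1},\beta_n)$ were bounded along a subsequence, Lemma~\ref{lem:limitseg} would give $[\beta]=\bfa'$. Hence $d(\go,g_n\beta_n)\to\infty$. Let $z_n$ be a closest point to $\go$ on $g_n\beta_n$. Following $[\go,z_n]$ by the forward half of $g_n\beta_n$ gives a $3\qq_0$--ray in the class $g_n\bfb_n$. Following it by the backward half gives a $3\qq_0$--segment that ends at $g_n$. Along a subsequence, both converge to the same ray $\gamma$. The two lemmas give $\bfc=[\gamma]=\bfa$. So the action is a convergence action.

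Now let $\beta$ be any ray, and let $g_n$ be at bounded distance from $\beta(n)$. Then $\bfa(g_n)\to[\beta]$ by Lemma~\ref{lem:limitseg}, so
\begin{equation}\label{eq:attract}
[\beta]\text{ is the attracting point of a subsequence of }(g_n).
\end{equation}
Thus the limit set is all of $\partial G$, and the action is non-elementary. Non-elementary convergence groups are acylindrically hyperbolic \cite{Sun19}.

(2) If $G$ is hyperbolic relative to mono-directional subgroups, then $\partial G$ is equivariantly identified with the Bowditch boundary \cite[Theorem F]{QR24}, and the action is geometrically finite.

Conversely, suppose that the action is geometrically finite. Then $G$ is hyperbolic relative to its maximal parabolic subgroups \cite{Yam04,Hru10}. Such a subgroup $P$ is finitely generated and undistorted. By \eqref{eq:attract}, every quasi-geodesic ray in $P$ represents the point fixed by $P$. So any two of these rays can be redirected to one another in $X$. The redirecting rays stay in a uniform neighborhood of $P$ \cite[Lemma 4.15]{DS05}. Projecting them to $P$ gives redirecting rays in $P$, so $P$ is mono-directional.
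\end{proof}

\section{QR boundary and the Floyd boundary}\label{sec:floyd}

The \emph{Floyd length} of a path in $X$ is the integral of $(1+\norm x)^{-2}$ along it \cite{Flo80}. The completion of $X$ in the resulting path metric is compact, and its set of new points is the \emph{Floyd boundary} $\partial_FX$. Since the weight is polynomial, $\partial_FX$ is a quasi-isometry invariant.

We use Karlsson's lemma \cite{Kar03}: the Floyd length of a $\lambda$--quasi-geodesic outside $B_r^\circ$ tends to $0$ as $r\to\infty$, uniformly for fixed $\lambda$. Indeed, the norm along such a path grows linearly away from a point of least norm. In particular, every ray $\alpha$ has a limit $\alpha(\infty)\in\partial_FX$, and $\alpha\preceq\beta$ implies $\alpha(\infty)=\beta(\infty)$. Every point of $\partial_FX$ is the limit of a geodesic ray.

\begin{defn}
The space $X$ has the \emph{linking property} if for every $\lambda$ there is $C$ such that the following holds. Any two $\lambda$--rays with the same limit in $\partial_FX$ are joined, for arbitrarily large $L$, by a path of length at most $CL$ outside $B_L^\circ$.
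\end{defn}

The linking property is invariant under quasi-isometries.

\begin{thm}\label{thm:criterion}
Suppose that $X$ satisfies QR-Assumption 0 and has the linking property. Then $X$ satisfies all three QR-Assumptions, and $[\alpha]\mapsto\alpha(\infty)$ is a homeomorphism $\partial X\to\partial_FX$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:surgery}(3), there is a non-decreasing function $g(\lambda)\ge\lambda$ such that any $\lambda$--ray can be redirected, at every radius, by $g(\lambda)$--rays to any $\lambda$--ray with the same limit. So $\alpha\preceq\beta$ if and only if $\alpha(\infty)=\beta(\infty)$, and we identify $P(X)$ with $\partial_FX$. Assumptions 1 and 2 hold with $\underline a$ a geodesic ray and
\[
f_\bfa(q,Q)=2g(q+Q+1)+3
\]
in both coordinates. It remains to compare the topologies.

If $\bfb\in\calU(\bfa,r)$, then some $F_\bfa(1,0)$--ray follows $\underline b$ to radius $r$ and converges to $\bfa$. By Karlsson's lemma, the Floyd diameter of $\calU(\bfa,r)$ tends to $0$ as $r\to\infty$.

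Conversely, suppose that $\calU(\bfa,r)$ is not a Floyd neighborhood of $\bfa$. Then there are $(q_n,Q_n)$--rays $\beta_n$ with $\beta_n(\infty)\to\bfa$ that cannot be redirected to $\underline a$ at radius $r$ by $f_\bfa(q_n,Q_n)$--rays. Put $\lambda_n=q_n+Q_n$. Following $\beta_n$ to radius $r$, returning to $\go$ along a geodesic, and then following $\underline a$ gives a $(q_n,Q_n+3r)$--ray. Since $f_\bfa(q_n,Q_n)\ge2\lambda_n$, we must have $\lambda_n<3r$.

After passing to a subsequence, $\lambda_n\to\lambda$ and $\beta_n$ converges to a $\lambda$--ray $\beta$. Karlsson's lemma gives $\beta(\infty)=\bfa$. Each $\beta_n$ reaches radius $r$ by time $T=12r^2$. Choose a $g(\lambda)$--ray that agrees with $\beta$ on $[0,T]$ and eventually coincides with $\underline a$. For large $n$, Lemma~\ref{lem:surgery}(1) then redirects $\beta_n$ to $\underline a$ at radius $r$ by a $(g(\lambda_n+1)+3)$--ray. This is a contradiction.
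\end{proof}

\section{A self-similar square complex}\label{sec:complex}

\subsection{Isolating maps}
Let $K$ be a non-positively curved square complex. We write $K^{(s)}$ for the complex obtained by cutting each square into $s\times s$ squares, rescaled to have unit edges. A \emph{geodesic} in $K$ is an edge path that lifts to a combinatorial geodesic in the universal cover. A \emph{rectangle} in $K$ is a locally injective combinatorial map from a grid $[0,a]\times[0,a']$. It is a \emph{strip} if $a'=1$.

\begin{defn}
A combinatorial local isometry $f\colon K'\to K$ of finite non-positively curved square complexes is \emph{$D$--isolating} if:
\begin{enumerate}
\item[(I1)] a geodesic of length greater than $D$ has at most one lift through $f$;
\item[(I2)] for a strip with $a>D$, every lift of the side $[0,a]\times\{0\}$ extends to the strip;
\item[(I3)] for a rectangle with $a,a'>2D$, the restriction to $[D,a-D]\times[D,a'-D]$ lifts.
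\end{enumerate}
It is \emph{isolating} if it is $D$--isolating for some positive integer $D$. The complexes need not be connected.
\end{defn}

The composition of a $D$--isolating map and a $D'$--isolating map is $(D+D')$--isolating. If $f$ is $D$--isolating, then the induced map $K'^{(s)}\to K^{(s)}$ is $s(D+4)$--isolating. To see this, replace the endpoints of a geodesic by vertices of the original cells that contain them, and enlarge a rectangle to the smallest original rectangle that contains it. These replacements stay inside any elevation of $K'$ that contains the given geodesic or rectangle.

The goal of this section is the following result.

\begin{thm}\label{thm:selfsimilar}
There are a non-empty finite non-positively curved square complex $K$, an integer $m\ge2$ and an isolating map $\sigma\colon K^{(m)}\to K$. Every vertex link of $K$ is connected and contains an edge.
\end{thm}

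We describe square complexes by periodic systems of equations. We show that one fixed system can simulate every system with few variables per cell. We then show that the number of variables per cell of the simulating system can be reduced, so that it simulates itself.

\subsection{Diagrams}
A \emph{term} is an expression built from variables and $1$ using addition, negation, multiplication, inversion and a unary function symbol $\theta$. An \emph{interpretation} is a finite field $\F$ together with a function $\theta\colon\F\to\F$. We set $0^{-1}=0$. We allow the following finitely many forms of equation, in which all letters other than $\theta$ are variables:
\begin{gather}
z=0,\quad z=1,\quad z=-x,\quad z=x+y,\quad z=xy,\quad z=x^{-1},\quad z=\theta(x),\label{eq:gates}\\
a_0+a_1e_1+\dots+a_je_j=0,\qquad a_0+a_1e_1+\dots+a_je_j=y\qquad(j\le4).\label{eq:affine}
\end{gather}

Give $\R^2$ its unit square grid. The \emph{star} of a cell is the union of the open cells that have it as a face, including itself.

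\begin{defn}
A \emph{diagram $\cD$ of period $m$} is a locally finite family of variables and equations, each with a \emph{support}, which is a bounded open union of open cells. The support of an equation lies in the supports of its variables. The group $(m\Z)^2$ acts freely on the family, compatibly with translation of supports.

A variable or equation is \emph{present} on the cells of its support. Given an interpretation, a \emph{solution over a cell $c$} assigns values in $\F$ to the variables present on $c$ so that the equations present on $c$ hold. Since supports are open, a solution restricts to the faces of $c$. Thus solutions are the cells of a square complex over $\R^2$. Its quotient by $(m\Z)^2$ is a finite square complex $K(\cD)$.
\end{defn}

We lift paths and rectangles in $K(\cD)$ to the complex over $\R^2$ without further comment. A variable is \emph{new} at a cell if it is absent from that cell but present somewhere on its star.

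\begin{defn}
A diagram is \emph{admissible} if the following hold for every interpretation.
\begin{enumerate}
\item[(A1)] Each equation present on the star of a vertex $p$ is affine in the variables new at $p$, with coefficients that are terms in the variables present at $p$.
\item[(A2)] For each edge and each of its endpoints $p$, there are at most two \emph{key} variables, independent of the interpretation, such that a solution over the edge is determined by its restriction to $p$ and the values of the keys.
\item[(A3)] A solution over a square is determined by its restrictions to any two adjacent sides.
\end{enumerate}
The diagram has \emph{complexity at most $k$} if at most $k$ variables occur in the equations present on the star of any vertex, at most $k$ variables are new at any edge, and at most $k+4$ are new at any vertex.
\end{defn}

By (A3), the links of $K(\cD)$ are simple bipartite graphs, so $K(\cD)$ is non-positively curved. Dilating all supports by a factor $s$ gives a diagram $s\cD$ with $K(s\cD)=K(\cD)^{(s)}$. It is again admissible. Indeed, by (A2) and (A3), a solution over a square is determined by its restriction to one side and the keys of an adjacent side.

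\subsection{Thinning a diagram}
We use the following tiling of $[0,8]^2$ by twenty closed rectangles. Each entry is a unit square, and equal labels form one tile. The tiling is invariant under rotation by $\pi/2$.
\[
\begin{array}{cccccccc}
A_3&A_3&B_2&B_2&B_2&B_2&A_2&A_2\\
A_3&A_3&D_2&D_2&C_2&C_2&A_2&A_2\\
B_3&C_3&C_3&E_2&C_2&C_2&D_1&B_1\\
B_3&C_3&C_3&E_2&E_1&E_1&D_1&B_1\\
B_3&D_3&E_3&E_3&E_0&C_1&C_1&B_1\\
B_3&D_3&C_0&C_0&E_0&C_1&C_1&B_1\\
A_0&A_0&C_0&C_0&D_0&D_0&A_1&A_1\\
A_0&A_0&B_0&B_0&B_0&B_0&A_1&A_1
\end{array}
\]

\begin{lem}\label{lem:tiling}
There is no non-degenerate rectangle $\Pi\subset[0,8]^2$ with the following two properties.
\begin{enumerate}
\item At most one horizontal side and at most one vertical side of $\Pi$ lie on $\partial[0,8]^2$.
\item Every other side is contained in a single tile whose interior is disjoint from $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Such a rectangle is a union of tiles. Suppose first that one of its sides lies on the long inner side of some $B_i$, say on the top of $B_0$. If $\Pi\supset C_0$, then its left side runs along both $A_0$ and $D_3$. Otherwise its bottom side is that of $D_0$. Its right side then lies in $A_1$, so $\Pi=D_0$, whose top runs along both $E_0$ and $C_1$. Both cases are impossible.

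All other sides of tiles that could contain a side of $\Pi$ have length at most $2$. So $\Pi$ has width and height at most $2$. No two dominoes share a long side, so $\Pi$ is a single tile. But each of $A_0,C_0,D_0,E_0$ has a side that runs along two other tiles.
\end{proof}

Repeat the tiling periodically, and call the lines $x\in8\Z$ and $y\in8\Z$ \emph{old}. They form the \emph{old grid}. Merge the four $A$--tiles around each old vertex and the two $B$--tiles along each old edge. The resulting closed rectangles, together with the remaining tiles, are the \emph{bricks}. Each brick has sides of length at most $4$, lies in the star of an old vertex, and meets at most $12$ other bricks. An old line that meets a brick bisects it.

\begin{prop}\label{prop:thin}
Let $k\ge4$, and let $\cD$ be an admissible diagram of complexity at most $k$. Suppose that the largest number $M$ of variables present on a cell exceeds $2k+16$. Then there is an admissible diagram $\cD'$ of complexity at most $k$, with at most $M-1$ variables on each cell, and with an isolating map $K(\cD)^{(8)}\to K(\cD')$ for every interpretation.
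\end{prop}

\begin{proof}
Start from $8\cD$. Let $\br$ be a brick that contains a cell with $M$ variables, and let $p$ be an old vertex whose star contains $\br$. At least $M-(k+4)-k\ge13$ variables are present at $p$ and occur in no equation on its star. We can therefore choose one such variable $x_\br$ for each such brick, periodically, so that bricks which meet receive different variables. Define $\cD'$ by removing $\br$ from the support of $x_\br$ for each of these bricks. Every cell now has at most $M-1$ variables. Forgetting values defines a map $f\colon K(\cD)^{(8)}\to K(\cD')$.

\smallskip
\emph{Local structure.}
Let $v$ be a vertex of the unit grid. In $8\cD$, the variables $x_\br$ with $v\in\br$ are present and unconstrained on the whole star of $v$. In $\cD'$, such a variable is present exactly on the cells of the star that are not contained in $\br$. Nothing else changes on this star. Moreover, a square at $v$ lies in $\br$ if and only if both of its edges at $v$ do. Conditions (A1) and (A3) follow.

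The map $f$ is injective on links, because the forgotten values are known at the vertex. Its image in each link is a full subgraph, because adding these values to a square of $K(\cD')$ gives a square of $K(\cD)^{(8)}$. So $f$ is a local isometry.

For (A2), consider an edge at $v$. If the edge and $v$ lie in the same open old cell, take as keys the variables $x_\br$ for which $\br$ contains $v$ but not the edge. There are at most two. Otherwise $v$ lies on an old line perpendicular to the edge. Every brick containing $v$ then contains the edge, and the keys from $8\cD$ still work.

The complexity is still at most $k$. No additional variable becomes new at an old vertex or at an edge on an old line. At any other edge, at most two variables are new. At any other vertex, the new variables are the at most $k$ that were new at its old cell, together with at most four variables $x_\br$.

\smallskip
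\emph{Conditions (I1) and (I2).}
Take $D=32$. A geodesic in $K(\cD)^{(8)}$ that lies over a brick has length less than $32$, since it lifts into the star of one old vertex in the universal cover.

Two different lifts of a path differ at the first vertex in the value of some $x_\br$. This difference persists while the path lies over $\br$. The path cannot leave $\br$, because $x_\br$ is present in $\cD'$ on an edge that leaves $\br$. This proves (I1).

We will use the same observation for strips. Suppose that the bottom side of a strip in $K(\cD')$ starts over $\br$, and that its first transverse edge is not over $\br$. Then:
\begin{itemize}
\item[$(*)$] the value of $x_\br$ on the transverse edges is constant while the bottom side stays over $\br$, and the first bottom edge that leaves $\br$ carries this same value.
\end{itemize}
If a lift of the bottom side does not extend to the strip, then the first transverse edge does not lift, as $f$ is a local isometry. So that edge and the lifted first vertex disagree on some $x_\br$. By $(*)$, the bottom side never leaves $\br$. This proves (I2).

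\smallskip
\emph{Condition (I3).}
Consider a rectangle in $K(\cD')$ with both sides longer than $64$. After possibly exchanging its coordinates, its projection to $\R^2$ has the form $(s,t)\mapsto(\phi(s),\psi(t))$ for edge paths $\phi,\psi$ in $\R$. We claim that $\phi$ and $\psi$ reverse direction only at multiples of $8$.

Suppose that $\psi$ reverses at another height. We obtain two strips over the same row of the grid, with a common side and different transverse edges. These edges can differ only in variables $x_\br$. By $(*)$, the whole common side lies over one side of a brick, and this brick lies on the opposite side of the line from the strips. Thus $\phi$ stays in an interval of length at most $4$. So it has consecutive reversals, at values $x_0<x_1$, and at most one of these is a multiple of $8$.

The same argument now applies to $\phi$. It shows that $\psi$ stays in an interval of length at most $4$, and has consecutive reversals at values $y_0<y_1$. Each side of $[x_0,x_1]\times[y_0,y_1]$ lies either on an old line or on a single brick outside this rectangle. Cutting along any old lines that cross it, we obtain a rectangle forbidden by Lemma~\ref{lem:tiling}. This proves the claim.

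By the claim, every component of the preimage of a brick $\br$ is a subrectangle with sides at most $4$. A component that meets the inner rectangle of (I3) is surrounded by a ring of squares. The variable $x_\br$ is present on these squares and on the edges between them, so it is constant on the ring. Assign this value to $x_\br$ on the component. Since $x_\br$ occurs in no equation there, these assignments define the required lift.
\end{proof}

\subsection{A universal diagram}

\begin{prop}\label{prop:universal}
There is an absolute constant $k\ge4$ with the following property. For every $N$ there is an admissible diagram $\cW$, of complexity at most $k$ and of some period $s\ge2$, such that:
\begin{enumerate}
\item $K(\cW)$ contains a square for every interpretation;
\item for every admissible diagram $\cD$ with at most $N$ variables on each cell, there is an interpretation for which there is an isolating map $K(\cD)^{(s)}\to K(\cW)$.
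\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: coding the cells of $K(\cD)$.}
Let $\cD$ have period $m$. Choose, periodically, the keys and an ordering of the variables at each vertex. The \emph{type} of a grid vertex records, up to renaming variables, the variables, equations, keys and orderings on the closed $2\times2$ block around it. There are finitely many types, in number $T$ depending only on $N$.

Let $\F$ be a prime field with more than $T+9m^2+8$ elements. Number the $m^2$ grid vertices modulo $(m\Z)^2$ by the integers $T+9j$, $1\le j\le m^2$. For such a number $P$, let $\theta(P)\in\{1,\dots,T\}$ be the type of the vertex, and let $\theta(P+1),\dots,\theta(P+8)$ be the numbers of its eight neighbors. Set $\theta=0$ elsewhere. The function $\theta$ depends only on the diagram $\cD$. We use this interpretation for both $\cD$ and $\cW$.

The \emph{code} of a vertex $u$ of $K(\cD)$ is $\bfx=(P,R_1,\dots,R_N)$, where $P$ is its position number and the $R_i$ are the values of its variables, padded with zeros. The \emph{index} of an edge at $u$ is the vector in $\F^2$ of values of its keys, padded with zeros. The index of a square at $u$ is the vector in $\F^4$ formed from the indices of its two edges at $u$.

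There are terms in $\bfx$, depending only on $N$, that compute the following.
\begin{enumerate}
\item[(a)] An element $\chi$ that vanishes exactly when $\bfx$ is the code of a vertex $u$.
\item[(b)] For each of the four edge directions and four quadrants, the coefficients of five affine equations that define the set of indices of cells at $u$ in that position.
\item[(c)] For each such position, the coefficients that express the codes of the other vertices of the cell, and the indices of its edges at those vertices, as affine functions of its index at $u$.
\end{enumerate}
Indeed, $P$ is a position number exactly when $\theta(P)\in\{1,\dots,T\}$, and then $\theta(P)$ is its type. Fix a type. By (A1), the cells at $u$ in a given position form an affine space, possibly empty, whose defining coefficients are terms in the $R_i$. By (A2) and (A3), the index is an injective affine function on this space. Each quantity in (c) is a variable present on the cell, or $0$, or some $\theta(P+i)$. So Gaussian elimination computes (b) and (c) with a bounded number of field operations and tests for zero. A test for zero is the term $1-xx^{-1}$, so all of these case distinctions, including the choice of type, can be combined into terms.

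Fix a sequence $z_1,\dots,z_t$ that includes all these terms, in which each $z_j$ is obtained from $\bfx$ and earlier members by one equation from \eqref{eq:gates}.

\smallskip
\emph{Step 2: the diagram $\cW$.}
We describe $\cW$ with period $1$ on the \emph{fine} grid of mesh $1/s$, and dilate by $s$ at the end. For $w\in\Z^2$ put $S_w(r)=w+(-r,r)^2$ and $U_w=S_w(0.55)$. The sets $U_w$ cover the plane. Attach the following variables to $w$.
\begin{itemize}
\item There are $N+1$ \emph{code variables} $\bfx_w$, each with a support $S_w(r)$.
\item For each of the four directions $d$, there are two \emph{index variables} $\bfe_w^d$, each with a support $S_w(r)\cap\{x:(x-w)\cdot d>0\}$.
\item There are variables $z_{w,1},\dots,z_{w,t}$, each with a support $S_w(r)$.
\end{itemize}
The radii $r$ are distinct rational numbers, independent of $w$. They lie in $(0.6,0.7)$ for code and index variables. For the $z_{w,j}$ they lie in $(0.55,0.6)$ and decrease with $j$. Choose $s$ so that the radii and $0.55$ are multiples of $1/s$ and differ from one another by at least $4/s$. The \emph{collar} of a variable of radius $r$ is the part of its support outside the closure of $S_w(r-1/s)$.

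Impose the following equations. The coefficients in (E2) and (E3) are the appropriate variables $z_{w,j}$, so these equations have the forms \eqref{eq:gates} and \eqref{eq:affine}.
\begin{enumerate}
\item[(E1)] On the collar of $z_{w,j}$, impose the equation that defines it.
\item[(E2)] On $U_w$, require the variable that represents $\chi$ to vanish. For each unit edge or square $c$ at $w$, impose the equations (b) on the index variables of $w$, with support the intersection of $U_w$ and the star of $c$.
\item[(E3)] Let $y$ be a code or index variable of $w'\ne w$ whose support meets $U_w$. Let $c$ be the smallest closed unit cell that contains $w$, $w'$ and, for an index variable, the corresponding edge at $w'$. Use (c) for this cell to express $y$ in terms of the index variables of $w$. Impose this equation on $U_w\cap\supp(y)$ if $y$ is an index variable, and on the intersection of $U_w$ with the collar of $y$ if $y$ is a code variable.
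\end{enumerate}

In (E1), the inputs are present on the closure of the support of the equation. In (E2) and (E3), the coefficients are. This gives (A1).

Let $p\in U_w$ be a fine vertex, and consider a fine cell in its star. Every variable present on this cell and new at $p$ is either an index variable of $w$, or is given on the cell by (E1) or (E3). Therefore:
\begin{itemize}
\item[$(**)$] a solution over the cell is determined by its restriction to $p$ and the values of the index variables of $w$.
\end{itemize}
The variables $\bfe^d_w$ are new at $p$ only if $p$ lies on the line through $w$ perpendicular to $d$. In that case they are present exactly on the edge at $p$ in direction $d$ and its two adjacent squares, among the cells of the star. This gives (A2) and (A3), with these variables as keys.

The star of a fine vertex meets at most four collars and four sets $U_w$. It meets the supports of variables of at most four lattice points, and each lattice point has eight index variables. Each equation involves at most ten variables. So the complexity is bounded by an absolute constant $k$, independent of $N$ and $t$. On a fine square at the origin, only the equations (E2) are present, and setting every variable to $0$ solves them. This proves (1).

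\smallskip
\emph{Step 3: the isolating map.}
Identify a cell $\kappa$ of $K(\cD)$ with a unit cell $c$ by a translation. The variables of $\cW$ that are present on the fine cells in $c$ belong to vertices $w$ of $c$, and the index variables among them correspond to edges of $c$. Give $\bfx_w$ and $\bfe_w^d$ the corresponding codes and indices of $\kappa$, and compute the $z_{w,j}$ from $\bfx_w$. All the equations hold, so we obtain a combinatorial map
\[
\iota\colon K(\cD)^{(s)}\to K(\cW).
\]
It is injective, since over $U_w$ the code and index variables of $w$ determine $\kappa$.

Consider a cell of $K(\cW)$ that has a vertex in the image of $\iota$, lying over a point of $U_w$. By (E2), its index variables at $w$ are those of a cell of $K(\cD)$. By $(**)$, it lies in the image of that cell. So $\iota$ is an isomorphism onto a union of components, and (I1) and (I2) hold.

Finally, (A2) with the keys above shows that the projection of a rectangle in $K(\cW)$ can fold only along lines of the unit grid. If both sides of the rectangle are longer than $2s$, then some subrectangle projects isomorphically onto a unit square. Let $w$ be a corner of this square. Each variable of $w$ is constant where it is present on the subrectangle, since its support is convex. Thus (E1) and (E2) show that $\bfx_w$ is a code and that the $z_{w,j}$ have their correct values. The vertex over $w$ is therefore in the image of $\iota$, and so is the whole rectangle. This proves (I3).
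\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selfsimilar}]
Take $k$ from Proposition~\ref{prop:universal}, put $N=2k+16$, and let $\cW$ be the corresponding diagram. Apply Proposition~\ref{prop:thin} repeatedly, say $r$ times, starting from $\cW$, to reach a diagram $\cD$ with at most $N$ variables on each cell. No interpretation has been chosen so far. Now choose the one that Proposition~\ref{prop:universal}(2) provides for $\cD$. With $m=8^rs$, the composition
\[
K(\cD)^{(m)}\longrightarrow K(\cW)^{(8^r)}\longrightarrow K(\cD)
\]
is isolating. Since $K(\cW)$ contains a square, so does $K(\cD)$.

Let $K$ be obtained from the disjoint union of the closed squares of $K(\cD)$ by gluing only along common edges. Its links are the components of links of $K(\cD)$ that contain an edge. The map $K\to K(\cD)$ is a local isometry that is injective on edges and squares, and every rectangle in $K(\cD)$ lifts uniquely to $K$. The construction commutes with subdivision. Hence the composition above induces an isolating map $\sigma\colon K^{(m)}\to K$.
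\end{proof}

\section{QR boundary of the self-similar complex}\label{sec:boundary}

\subsection{Sheets}
Let $K$, $m$ and $\sigma$ be as in Theorem~\ref{thm:selfsimilar}. For $n\ge1$ we write $\ell=m^n$. Composing $\sigma$ with its subdivisions gives maps $\sigma^n\colon K^{(\ell)}\to K$. Summing a geometric series, we find $D\ge1$ such that $\sigma^n$ is $D\ell$--isolating for every $n$.

Fix a square of $K$, and choose a component of $K$ that contains its image under $\sigma^n$ for infinitely many $n$. Let $\Gamma$ be the fundamental group of this component, and let $X$ be its universal cover with the $\ell^1$--metric. The space $X$ contains arbitrarily large convex flat squares, so $\Gamma$ is not hyperbolic.

A \emph{sheet of level $n$} is the image in $X$ of an elevation of $\sigma^n$ to the universal cover of a component of $K^{(\ell)}$. Sheets are convex subcomplexes. At each level they form a locally finite family with finitely many $\Gamma$--orbits, and the stabilizer of a sheet acts cocompactly on it.

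For a sheet $Y$, let $\pi\colon X\to Y$ be the gate map. It is $1$--Lipschitz, and
\[
d(x,y)=d(x,\pi x)+d(\pi x,y)\qquad\text{for all }y\in Y.
\]
A hyperplane that separates a vertex $x$ from $\pi x$ separates $x$ from $Y$. See \cite[Section 2]{Gen21} for background on these maps.

\begin{lem}\label{lem:contract}
After enlarging $D$, the following hold for every sheet $Y$ of level $n$.
\begin{enumerate}
\item If a hyperplane separates two vertices $x,x'$ from $Y$, then $d(\pi x,\pi x')\le D\ell$.
\item If $x,x'\in X$ and $d(x,x')<d(x,Y)-3$, then $d(\pi x,\pi x')\le D\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Among the halfspaces that contain $x,x'$ and miss $Y$, take a maximal one, with hyperplane $H$. By maximality, no other hyperplane separates it from $\pi x$ or from $\pi x'$. So both projections are endpoints of edges dual to $H$. A geodesic between them lies in $Y$ and is a side of a strip along $H$. This strip does not lie in $Y$, so (I2) bounds its length.

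(2) Move $x$ and $x'$ to vertices at distance at most $1$. Then $d(x,x')<d(x,Y)$, so some hyperplane separates both from $Y$. Apply (1), and replace $D$ by $D+2$.
\end{proof}

\begin{lem}\label{lem:relhyp}
For every $n$, the group $\Gamma$ is hyperbolic relative to the infinite stabilizers of orbit representatives of sheets of level $n$. Every non-trivial element of $\Gamma$ is loxodromic for these structures when $n$ is large enough.
\end{lem}

\begin{proof}
We use two results of Genevois \cite[Theorems 1.4 and 1.7]{Gen21} on coning off a locally finite family of convex subcomplexes in a uniformly locally finite $\CAT(0)$ cube complex. The cone-off is hyperbolic if all sufficiently thick flat rectangles have uniformly bounded diameter in it. It is fine if the number of hyperplanes crossing two distinct members of the family is uniformly bounded.

The first condition follows from (I3). For the second, the hyperplanes that cross two distinct sheets $Y,Y'$ are those that cross $\pi(Y')$. This set has diameter at most $D\ell$, by (I1) if the sheets meet and by Lemma~\ref{lem:contract}(1) if they do not. So $\Gamma$ is relatively hyperbolic in the sense of Bowditch \cite{Bow12}.

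The group $\Gamma$ is torsion-free. If $g\ne1$ stabilizes a sheet $Y$, then $Y$ is unbounded, and (I1) shows that $g$ is a deck transformation of $Y\to K^{(\ell)}$. Hence $g$ moves every point of $Y$ by at least $c\ell$, where $c>0$ depends only on $K$. Projecting to $Y$ gives $d(\go,g\go)\ge c\ell$. So $g$ stabilizes no sheet of large level.
\end{proof}

\begin{lem}\label{lem:dichotomy}
Let $\alpha,\beta$ be quasi-geodesic rays with the same limit in $\partial_FX$, and let $n$ be large. Then one of the following holds.
\begin{enumerate}
\item There are points of $\alpha$, tending to infinity, at bounded distance from $\beta$.
\item There is a sheet $Y$ of level $n$ such that both $\liminf_{t\to\infty}d(\alpha(t),Y)$ and $\liminf_{t\to\infty}d(\beta(t),Y)$ are finite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline X$ be the union of $X$ and the Bowditch boundary of the structure of level $n$. By Gerasimov's theorem \cite{Ger12}, the identity of $X$ extends continuously from the Floyd completion to $\overline X$. The theorem is stated for an exponentially decaying weight, and so it holds for ours. Thus $\alpha$ and $\beta$ converge to the same point $\xi\in\overline X$. By Karlsson's lemma, uniform quasi-geodesics whose endpoints stay a definite distance apart in $\overline X$ meet a fixed ball in $X$.

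The point $\xi$ is conical or bounded parabolic for the action on $\overline X$ \cite{Bow12,Ger09,Ger12}. If it is conical, there are distinct $g_i\in\Gamma$ such that $g_i\go$ and $g_i\xi$ converge to different points. Then $g_i\alpha$ and $g_i\beta$ meet a fixed ball, so both rays pass within bounded distance of $g_i^{-1}\go$. This gives (1).

Otherwise, the stabilizer of $\xi$ is the stabilizer of a sheet $Y$, and it acts cocompactly on $\overline X-\{\xi\}$. For each $t$, some element $h$ of this stabilizer moves $\alpha(t)$ into a fixed compact subset of $\overline X-\{\xi\}$. Then $h\alpha[t,\infty)$ meets a fixed ball, so $\alpha[t,\infty)$ meets a fixed neighborhood of $Y$. The same holds for $\beta$, which gives (2).
\end{proof}

\subsection{The linking property}
The bounds in Lemma~\ref{lem:dichotomy} depend on $n$ in an uncontrolled way. The next two lemmas replace them with bounds that are linear in the scale $\ell$.

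\begin{lem}\label{lem:progress}
Let $Y$ be a sheet of level $n$, and let $\beta$ be a $\lambda$--ray with $\liminf_{t\to\infty}d(\beta(t),Y)<\infty$. Then $\norm{\pi\beta(t_0)}>t_0/(4\lambda)$ for every $t_0\ge16\lambda^3D\ell$.
\end{lem}

\begin{proof}
Suppose not, and put $t_{j+1}=(1+1/(4\lambda^2))t_j$. We show by induction that $\norm{\pi\beta(t_j)}\le t_j/(4\lambda)$. If this holds for $j$, then
\[
d(\beta(t_j),Y)\ge\frac{t_j}{\lambda}-\lambda-\frac{t_j}{4\lambda}\ge\frac{t_j}{2\lambda}.
\]
During $[t_j,t_{j+1}]$ the ray moves by at most $t_j/(4\lambda)$, and $t_j/(4\lambda)\ge4$. By Lemma~\ref{lem:contract}(2), its projection moves by at most
\[
D\ell\le\frac{t_j}{16\lambda^3}=\frac{t_{j+1}-t_j}{4\lambda}.
\]
This completes the induction. It also shows that $d(\beta(t),Y)\ge t_j/(4\lambda)$ on $[t_j,t_{j+1}]$, contrary to the hypothesis.
\end{proof}

\begin{lem}\label{lem:detour}
There is $C_0$, depending only on $K$, with the following property. Let $Y$ be a sheet of level $n$, and let $p,y,y'\in Y$ with $d(p,y),d(p,y')\ge\ell/2$. Then $y$ and $y'$ are joined in $Y$ by a path of length at most $C_0(d(y,y')+\ell)$ that stays at distance at least $\ell/8$ from $p$.
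\end{lem}

\begin{proof}
The sheet is a union of convex $\ell\times\ell$ squares, which are the lifts of the squares of $K$. The links of $K$ are connected and have bounded size. So $y$ and $y'$ are joined by a chain of at most $C(d(y,y')/\ell+1)$ such squares, with consecutive squares sharing a side, where $C$ depends only on $K$. Each shared side has an endpoint at distance at least $\ell/2$ from $p$.

It remains to join two points of one square $\Sigma$, both at distance at least $\ell/2$ from $p$. Put $\delta=d(p,\Sigma)$. We may assume that $\delta<\ell/8$. The points of $\Sigma$ within $\ell/8$ of $p$ lie in the axis-parallel box of half-side $\ell/8-\delta$ about the gate of $p$ in $\Sigma$. Every point of this box is within $\ell/4$ of $p$. So the two given points lie outside the box, and can be joined around it in $\Sigma$ by a path of length at most $4\ell$.
\end{proof}

\begin{prop}\label{prop:linking}
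The space $X$ has the linking property.
\end{prop}

\begin{proof}
Let $\alpha,\beta$ be $\lambda$--rays with the same Floyd limit. If Lemma~\ref{lem:dichotomy}(1) holds, they are linked with $C=1$. Otherwise, for every large $n$, let $Y$ be the sheet given by Lemma~\ref{lem:dichotomy}(2). Put
\[
p=\pi\go,\qquad L=\norm p+\ell,\qquad t_0=16\lambda^3DL,\qquad y=\pi\beta(t_0).
\]
Lemma~\ref{lem:progress} gives $\norm y>4L$. Hence
\[
3L\le d(p,y)\le\lambda t_0,\qquad d(\beta(t_0),y)\le\lambda t_0+L.
\]
Every point $z$ on a geodesic from $\beta(t_0)$ to $y$ has $\pi z=y$. As $\pi$ is $1$--Lipschitz, $\norm z\ge d(p,y)\ge3L$. The same statements hold for $\alpha(t_0)$ and $y'=\pi\alpha(t_0)$.

Join $y$ to $y'$ by the path from Lemma~\ref{lem:detour}. Every point $z$ on it satisfies
\[
\norm z=\norm p+d(p,z)\ge L/8.
\]
Together, these three paths join $\beta$ to $\alpha$ outside $B^\circ_{L/8}$. Their total length is at most $CL$, where $C$ depends only on $\lambda$, $D$ and $C_0$. Since $L\ge m^n\to\infty$, the proposition follows.
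\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The group $\Gamma$ is finitely presented and torsion-free. By the theorems of Grushko and Stallings, it is a free product of finitely many one-ended groups and a free group. Since $\Gamma$ is not hyperbolic, some one-ended factor $G$ is not hyperbolic.

If $G\ne\Gamma$, then $G$ is a peripheral subgroup of the free product, and so it acts cocompactly on a convex subcomplex of $X$ \cite[Theorem 1.1]{SW15}. In either case, $G$ is the fundamental group of a finite non-positively curved square complex.

Choose a generating set of $\Gamma$ that is a union of generating sets of the factors. By Proposition~\ref{prop:linking}, the Cayley graph of $\Gamma$ has the linking property. The Cayley graph of $G$ is an isometrically embedded subgraph, and each component of its complement is attached at a single vertex. Two rays in $G$ with the same Floyd limit in $G$ have the same limit in $\Gamma$. Deleting excursions turns a path in $\Gamma$ that links them into a path in $G$ that links them. So $G$ has the linking property. By Theorem~\ref{thm:criterion}, it satisfies the QR-Assumptions, and $\partial G$ is homeomorphic to the compact metrizable space $\partial_FG$.

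Let $1\ne g\in G$. Cyclic subgroups of the $\CAT(0)$ group $\Gamma$ are undistorted, so the positive and negative powers of $g$ define two quasi-geodesic rays. By Lemma~\ref{lem:relhyp}, they have different limits in some Bowditch boundary of $\Gamma$. Hence they have different Floyd limits, and neither can be redirected to the other in $\Gamma$. In particular, $\partial_FG$ has more than one point. It is connected because $G$ is one-ended, so it is infinite. This proves (1).

Let $P\le G$ be infinite, finitely generated and undistorted, and take $1\ne g\in P$. Uniform quasi-geodesics in $P$ are uniform quasi-geodesics in $\Gamma$. So the two rays defined by $g$ cannot be redirected to one another in $P$, and $P$ is not mono-directional. This proves (2).

Finally, the peripheral subgroups of a finitely generated relatively hyperbolic group are finitely generated and undistorted \cite{DS05,Hru10}. If $G$ were hyperbolic relative to mono-directional subgroups, (2) would force all of them to be finite. Then $G$ would be hyperbolic, which it is not.\qed

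\begin{rem}\label{rem:Z2}
By Lemma~\ref{lem:relhyp}, every non-trivial element of $G$ is loxodromic in some relatively hyperbolic structure on $\Gamma$, and so has a cyclic centralizer. Thus $G$ contains no $\Z^2$. By Theorem~\ref{thm:B}, the action of $G$ on $\partial G$ is a convergence action that is not geometrically finite.
\end{rem}

\end{document}
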